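\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}

\title{The matryoshka doll prior -- its Poisson limit from Jensen's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of the Poisson limit theorem for the matryoshka doll prior of Womack, Taylor-Rodr\'iguez and Fuentes. A shift of summation index shows that, for each number $p$ of covariates, the prior is a mixture of independent Bernoulli inclusion indicators. Jensen's inequality then shows that the prior on model complexity and the Poisson$(\theta)$ distribution have all but $\theta^2/p$ of their mass in common. The proof needs no generating functions, asymptotic estimates or auxiliary limit theorems, and its error bound holds for every $p$.
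\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian variable selection in a regression model such as
\[
\mathbf{y}=\mathbf{X}_0\boldsymbol{\beta}_0+\mathbf{X}\boldsymbol{\beta}+\boldsymbol{\epsilon}
\]
calls for a prior on the $2^p$ subsets of the $p$ columns of $\mathbf{X}$, with the columns of $\mathbf{X}_0$ always retained. The complexity of a model is the number of columns of $\mathbf{X}$ that it uses. A common choice includes the covariates independently given an inclusion probability, which receives a Beta prior \citep{scott2010,wilson2010}.

\citet{wtf2025} proceed differently. They fix at $\eta$ the prior odds of each model against the collection of models that nest it, and call the result the matryoshka doll prior. Their main theorem states that, as $p$ increases, the prior on model complexity converges to the Poisson distribution with mean $\theta=\log(1+1/\eta)$. Later work relies on this limit. \citet{berger2026} use it to assess the prior, which they describe as having no closed form. \citet{ghosh2025} uses it to justify an independent Bernoulli approximation, motivated by the apparent lack of a conditionally independent representation.

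The proof in \citet[Section 3.2]{wtf2025} writes the complexity probabilities as products of certain ratios and identifies the limit of those ratios. The printed argument does not show that this limit exists. The gap can be filled with classical asymptotics for the ordered Bell numbers and their weighted versions, at the cost of a pole expansion, a renewal theorem, or a comparison of a series with a Gamma integral.

We show that no asymptotic analysis is needed. The prior does have a conditionally independent representation, so Jensen's inequality bounds each complexity probability from below. The same numbers bound the Poisson probabilities from below, and by the binomial theorem they sum to nearly one.

The paper is organized in the following way. Section \ref{sec:prior} defines the prior and gives its mixture form. Section \ref{sec:properties} proves the conditioning isomorphism and the Poisson limit. Section \ref{sec:comparisons} compares the proof with earlier arguments and credits its ingredients, and Section \ref{sec:disc} concludes. The full proof of the limit theorem consists of Section \ref{sec:prior} and Section \ref{sec:limit}.

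\section{The matryoshka doll prior as a mixture}\label{sec:prior}

\subsection{Definition of the prior}

Fix $\eta>0$ and an integer $p\geq1$, and write $[p]=\{1,\ldots,p\}$. Let $M_A$ be the model that uses the covariates in $A\subseteq[p]$. The matryoshka doll prior is the probability distribution on models satisfying
\begin{equation}\label{eq:rule}
P(M_A)=\eta\sum_{A\subsetneq C\subseteq[p]}P(M_C)\qquad\text{for all }A\subsetneq[p].
\end{equation}
There is only one such distribution: working down from the full model, \eqref{eq:rule} determines each $P(M_A)$ as a positive multiple of $P(M_{[p]})$, and normalization determines $P(M_{[p]})$.

Let $S$ be the random set of included covariates, let $\pi_p(k|\eta)=P(|S|=k)$, and put
\[
\theta=\log(1+1/\eta),\qquad q=e^{-\theta}=\frac{\eta}{1+\eta}.
\]
Adding $\eta P(M_A)$ to both sides of \eqref{eq:rule} and dividing by $1+\eta$ gives the equivalent rule
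\begin{equation}\label{eq:rule2}
P(S=A)=q\,P(S\supseteq A)\qquad\text{for all }A\subsetneq[p].
\end{equation}

\subsection{Mixture representation}

\begin{Prop}\label{prop:mix}
Draw $\phi$ from the distribution
\[
P(\phi=1/m)=c\,m^pq^m,\qquad m=1,2,\ldots,
\]
where $c$ is the normalizing constant. Given $\phi$, include each covariate in $S$ independently with probability $\phi$. Then $S$ follows the matryoshka doll prior.
\end{Prop}

\begin{proof}
The weights are summable because $q<1$. If $|A|=k<p$, then
\[
P(S=A)=E[\phi^k(1-\phi)^{p-k}]
=c\sum_{m\geq1}(m-1)^{p-k}q^m
=q\,c\sum_{m\geq1}m^{p-k}q^m
=q\,E[\phi^k].
\]
The third equality drops the term $m=1$, which is zero, and shifts the index. Since $E[\phi^k]=P(S\supseteq A)$, this is \eqref{eq:rule2}.
\end{proof}

\section{Properties of the prior}\label{sec:properties}

\subsection{Exchangeability and the conditioning isomorphism}

Proposition \ref{prop:mix} shows that models of equal complexity are equally probable. The self-similarity found by \citet[Section 3.1]{wtf2025} follows from uniqueness alone. We record it for completeness and do not use it later.

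\begin{Prop}\label{prop:iso}
Let $B\subsetneq[p]$. Given $S\supseteq B$, the set $S\setminus B$ follows the matryoshka doll prior, with the same $\eta$, on the covariates $[p]\setminus B$.
\end{Prop}

\begin{proof}
For $B\subseteq A\subsetneq[p]$, every model in \eqref{eq:rule} contains $B$. Dividing these equations by $P(S\supseteq B)>0$ gives the defining equations on $[p]\setminus B$.
\end{proof}

\subsection{The Poisson limit}\label{sec:limit}

The idea is to find one sequence, of total mass close to one, that lies below both distributions.

\begin{Thm}\label{thm:main}
Suppose that \eqref{eq:rule} holds. For every $p\geq1$ and every $D\subseteq\{0,1,2,\ldots\}$,
\[
\left|\,\sum_{k\in D}\pi_p(k|\eta)-\sum_{k\in D}\frac{\theta^ke^{-\theta}}{k!}\,\right|\leq\frac{\theta^2}{p}.
\]
In particular, $\lim_{p\to\infty}\pi_p(k|\eta)=\theta^ke^{-\theta}/k!$ for every $k\geq0$.
\end{Thm}

\begin{proof}
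Let $x=1-e^{-\theta/p}$, so that $(1-x)^p=q$ and $0<x\leq\theta/p$. Set
\[
b_k=q\binom{p}{k}x^k,\qquad k\geq0,
\]
which is zero for $k>p$, and take $\phi$ as in Proposition \ref{prop:mix}. By \eqref{eq:rule2} with $A=\emptyset$ and Jensen's inequality,
\[
(1-x)^p=P(S=\emptyset)=E[(1-\phi)^p]\geq(1-E[\phi])^p,
\]
so $E[\phi]\geq x$. Next, $P(S=A)\geq q\,P(S\supseteq A)$ for all $A$, by \eqref{eq:rule2} when $A\neq[p]$ and trivially when $A=[p]$. Summing over $|A|=k$ and using Jensen's inequality again,
\[
\pi_p(k|\eta)\geq q\binom{p}{k}E[\phi^k]\geq q\binom{p}{k}E[\phi]^k\geq b_k.
\]
We also have $\theta^ke^{-\theta}/k!\geq b_k$, because $\binom{p}{k}\leq p^k/k!$ and $px\leq\theta$. Finally,
\[
\sum_{k\geq0}b_k=(1-x)^p(1+x)^p=(1-x^2)^p\geq1-px^2\geq1-\frac{\theta^2}{p}.
\]
Thus each of the two probability distributions is $(b_k)$ plus a nonnegative remainder of total mass at most $\theta^2/p$. Their values on $D$ therefore differ by at most $\theta^2/p$.
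\end{proof}

\section{Comparisons to previous arguments}\label{sec:comparisons}

\subsection{Ratios of complexity probabilities}

Let $r_n=\pi_n(1|\eta)/\pi_n(0|\eta)$. From a backward recursion and a family of identities linking different values of $p$, \citet{wtf2025} derive
\[
\pi_p(k|\eta)=\frac{q}{k!}\,r_p\,r_{p-1}\cdots r_{p-k+1}.
\]
They take $\lim r_n$ as given and evaluate it by passing to the limit in $\sum_k\pi_p(k|\eta)=1$. (We refer to the article itself; we have not consulted its online supplement.) For the more general family described by \citet{wt2026}, convergence of the corresponding ratios is a hypothesis. Under \eqref{eq:rule} it has to be proved, and this is the real content of the theorem.

The proof above works at a single value of $p$ and uses none of these identities. The convergence $r_n\to\theta$ follows from Theorem \ref{thm:main} with $D=\{1\}$.

\subsection{Asymptotics of ordered Bell numbers}

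Let $f_n$ be the probability of a model that omits $n$ covariates, divided by that of the full model. Then $\pi_p(k|\eta)=q\binom{p}{k}f_{p-k}/f_p$, and
\begin{equation}\label{eq:fubini}
\sum_{n\geq0}f_n\frac{z^n}{n!}=\frac{1}{1-\eta(e^z-1)},
\qquad
f_n=(1-q)\sum_{m\geq0}m^nq^m.
\end{equation}
These are classical formulas for the ordered Bell numbers when $\eta=1$ \citep{gross1962,good1975}, and for the Fubini polynomials in general \citep{tanny1975}. The Poisson limit can therefore be deduced from the estimate $f_n\sim(1-q)\,n!/\theta^{n+1}$. There are three standard ways to obtain it:
\begin{enumerate}
\item Locate the complex poles of the generating function and expand at the dominant one \citep{flajolet2009}.
\item Apply the renewal theorem of \citet{efp1949} to $\theta^nf_n/n!$.
\item Compare the series in \eqref{eq:fubini} with $\int_0^\infty t^nq^t\,dt$, bound the error by the peak of the unimodal integrand, and show by Stirling's formula that the peak is negligible.
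\end{enumerate}
Each of these determines the growth of $f_n$, which then largely cancels in $f_{p-k}/f_p$. Our proof omits that step. The constant $c$ in Proposition \ref{prop:mix} is never evaluated or estimated, because the known value $P(S=\emptyset)=q$ already bounds $E[\phi]$. The pole expansion does give a sharper error, geometric in $p$ for fixed $k$, and we do not claim that the rate in Theorem \ref{thm:main} is optimal.

\subsection{Sources of the ingredients}

Proposition \ref{prop:mix} is a probabilistic reading of the classical series in \eqref{eq:fubini}. The device of randomizing the number $m$ of urns according to the terms of such a series is due to \citet{stam1983}, who used Dobi\'nski's formula to sample set partitions. Bounding total variation through a common lower bound is the usual coupling inequality \citep{lindvall1992}. The contribution here is to express the matryoshka doll prior as a mixture and to replace the asymptotic analysis by the Jensen bound $\pi_p(k|\eta)\geq b_k$. We are not aware of an earlier proof along these lines.

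\section{Discussion}\label{sec:disc}

The Poisson limit rests on two facts: the prior is a mixture of independent indicators, and each model other than the full one holds the fraction $q$ of the mass of the models containing it. The mixing distribution depends on $p$, as it does for the Beta-Binomial$(1,\lambda p)$ prior of \citet{wilson2010}, so the representation does not make the prior infinitely exchangeable.

The representation may also be useful in computation. Algorithms that need conditionally independent indicators can work with the exact prior by adding the single latent variable $\phi$. The error $\theta^2/p$ in Theorem \ref{thm:main} is the same bound that the inequality of \citet{lecam1960} gives for the Binomial$(p,\theta/p)$ approximation proposed by \citet{ghosh2025}.

\end{document}
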